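\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Area compression and integrable distortion]{A short proof of the area compression bound for homeomorphisms with integrable distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mappings of finite distortion, integrable distortion, Hausdorff measure}

\begin{abstract}
We give short proofs of Hitruhin's theorems on the stretching multifractal spectra and the area compression of homeomorphisms of $\R^n$ with $p$-integrable distortion. Each follows from an estimate for a single ball and one use of the Vitali covering lemma. The argument also reaches the critical gauge function.
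\end{abstract}

\maketitle

\section{Introduction}\label{INTRO}

Let $n\geq 2$ and $p>n-1$. If a homeomorphism $f:\R^n\to\R^n$ has $p$-integrable distortion, then its inverse has a logarithmic modulus of continuity. More precisely, for nearby points $x$ and $z$ of a bounded set,
\begin{equation}\label{MODULUS}
|f^{-1}(z)-f^{-1}(x)|\leq C_f\, h_{\frac{p(n-1)}{n}}(|z-x|),
\qquad\text{where}\quad
h_a(r)=\Big(\log\frac1r\Big)^{-a}.
\end{equation}
This is due to Koskela and Takkinen \cite{KT} for $n=2$ and to Clop and Herron \cite{CH} in general.

The exponent in \eqref{MODULUS} is best possible, but stretching of nearly this strength can take place only on a small set. Hitruhin quantified this by bounding the stretching multifractal spectra, first in the plane \cite{H1} and then in all dimensions \cite{H2}. Throughout the paper we fix $s\in(0,n)$ and write
\begin{equation*}
d=\frac{ps(n-1)}{n-s}.
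\end{equation*}

\begin{theorem}\label{SPECTRA}
Suppose that the homeomorphism $f:\R^n\to\R^n$ has $p$-integrable distortion, $p>n-1$, and let $c>0$. Denote by $A$ the set of all $z\in\R^n$ such that
\begin{equation}\label{STRETCH}
|f^{-1}(z+\lambda)-f^{-1}(z)|\geq c\Big(\log\frac{1}{|\lambda|}\Big)^{-\frac{p(n-1)}{n-s}}
\end{equation}
for arbitrarily small vectors $\lambda\neq0$. Then $H^{h_d}(A\cap B)<\infty$ for every ball $B$. In particular, $H^{h_a}(A)=0$ for all $a>d$.
\end{theorem}

A closely related problem is to decide how small $f$ can make a set of positive $s$-dimensional measure. For planar quasiconformal mappings the sharp dimension bound is Astala's theorem \cite{AS}. For integrable distortion, Clop and Herron \cite{CH} deduced from \eqref{MODULUS} that $H^s(A)>0$ implies $H^{h_a}(f(A))>0$ with $a=ps(n-1)/n$, while their examples pointed to the larger exponent $d$. Hitruhin \cite{H1,H2} proved the implication for every $a<d$. We recover this result together with the endpoint $a=d$.

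\begin{theorem}\label{COMPRESSION}
Suppose that the homeomorphism $f:\R^n\to\R^n$ has $p$-integrable distortion, $p>n-1$. If $A\subset\R^n$ is any set with $H^s(A)>0$, then
\begin{equation*}
H^{h_a}(f(A))>0\qquad\text{for all } 0<a\leq d.
\end{equation*}
\end{theorem}

No exponent $a>d$ will do. The examples of \cite{CH} are quoted in \cite{H2} with the exponent $d$ itself. By Theorem \ref{COMPRESSION}, that quotation has to be read with an arbitrary exponent larger than $d$, and Remark \ref{EXAMPLE} gives the computation.

The proof in \cite{H2} first extracts many disjoint balls of roughly equal size and compares the capacities of two condensers with many components. This gives the bound for the spectra. For area compression the set is then cut into finitely many pieces according to the local stretching exponent. The bound for the spectra is applied piece by piece, and \eqref{MODULUS} ends the process.

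We need none of these steps. We apply the capacity argument of \cite{KT,CH,H2} to one ball and keep the integral of $K_f^p$ over its preimage, instead of bounding it by a constant. This integral is a measure, so it can be summed over disjoint balls, and Theorem \ref{SPECTRA} follows at once. For Theorem \ref{COMPRESSION} the only further step is a choice of radii by a stopping rule. Its proof uses neither Theorem \ref{SPECTRA} nor \eqref{MODULUS}.

The individual tools are known. The radii $r$ and $\sqrt r$ are taken from \cite{H2}, and capacity inequalities with a localized distortion integral are familiar from the theory of mappings quasiconformal in the mean, see \cite{KR}. The stopping rule is of Calder\'on--Zygmund type. Summing a local integral over disjoint sets is also the mechanism behind the dimension estimates of Gehring--V\"ais\"al\"a and Kaufman, which are surveyed in \cite{TY}.

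\section{Prerequisites}\label{PRE}

A homeomorphism $f:\R^n\to\R^n$ has \emph{$p$-integrable distortion} if $f\in W^{1,1}_{\mathrm{loc}}$, $J_f\in L^1_{\mathrm{loc}}$ and
\begin{equation*}
|Df(x)|^n\leq K_f(x)J_f(x)\qquad\text{almost everywhere}
\end{equation*}
for a function $K_f\geq1$ in $L^p_{\mathrm{loc}}$. To such a mapping we attach the Borel measure
\begin{equation*}
\mu(S)=\int_{f^{-1}(S)}K_f^p\,dx,
\end{equation*}
which is finite on bounded sets. All balls $B(z,r)$ are closed. The letter $C$ stands for constants that depend only on $n$, $p$ and $s$.

The Hausdorff measure $H^h(A)$ with gauge $h$ is the limit, as $\delta\to0$, of the infimum of $\sum_i h(\diam A_i)$ over countable covers of $A$ by sets of diameter less than $\delta$. The gauge $r^s$ gives $H^s$, and $H^s(A)=0$ as soon as $A$ has covers with $\sum_i(\diam A_i)^s$ arbitrarily small. From now on $h=h_d$. This function increases on $(0,1)$ and satisfies
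\begin{equation}\label{GAUGE}
h(\sqrt r)=2^dh(r),\qquad
h(r)^{\frac1s}=h_{\frac{p(n-1)}{n-s}}(r),\qquad
h(r)^{\frac ns-1}=h_{p(n-1)}(r).
\end{equation}

We use four textbook facts, see \cite{HK,MA,MZ}.
\begin{itemize}
\item \emph{Vitali's covering lemma.} Every family of balls in $\R^n$ with bounded positive radii contains countably many disjoint balls $B(z_j,r_j)$ such that the balls $B(z_j,5r_j)$ cover the union of the family.
\item \emph{Change of variables.} If $f$ is a homeomorphism of class $W^{1,1}_{\mathrm{loc}}$ and $\eta\geq0$ is a Borel function, then $\int(\eta\circ f)|J_f|\leq\int\eta$.
\item \emph{The Sobolev embedding on spheres.} If $q>n-1$, $v$ is smooth and $S_t=\partial B(x,t)$, then
\begin{equation*}
t^{n-q-1}\max_{S_t}|v|^q\leq c_{n,q}\int_{S_t}\Big(\frac{|v|^q}{t^q}+|\nabla v|^q\Big).
\end{equation*}
\item \emph{Hardy's inequality.} If $1<q<n$, $x\in\R^n$ and $v\in C_0^\infty(\R^n)$, then
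\begin{equation*}
\int_{\R^n}\frac{|v(y)|^q}{|y-x|^q}\,dy\leq\Big(\frac{q}{n-q}\Big)^q\int_{\R^n}|\nabla v|^q.
\end{equation*}
\end{itemize}
Fix $q=np/(p+1)$, so that $n-1<q<n$. Integrating the third statement in $t$ and applying the fourth, we get
\begin{equation}\label{SPHERES}
\int_0^\infty t^{n-q-1}\max_{\partial B(x,t)}|v|^q\,dt\leq C\int_{\R^n}|\nabla v|^q.
\end{equation}
By mollification and Fatou's lemma, \eqref{SPHERES} holds for every continuous, compactly supported $v$ whose weak gradient lies in $L^q$.

\section{Multifractal spectra}\label{MULTI}

The distortion inequality enters only through the next lemma. It says that a small ball can have a large preimage only if $\mu$ has a large mass nearby.

\begin{lemma}\label{BALL}
For all $z\in\R^n$ and $0<r\leq5^{-4}$,
\begin{equation*}
\big(\diam f^{-1}(B(z,5r))\big)^n\leq C\,\mu\big(B(z,\sqrt r)\big)\,h(r)^{\frac ns-1}.
\end{equation*}
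\end{lemma}

\begin{proof}
Put $L=\log\frac{\sqrt r}{5r}\geq\frac14\log\frac1r$. Take a smooth function $\varphi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, with $|\varphi'|\leq2$, and set
\begin{equation*}
u(y)=\varphi\Big(\frac1L\log\frac{\sqrt r}{|y-z|}\Big),\qquad u(z)=1.
\end{equation*}
Then $u$ is smooth, equals $1$ on $B(z,5r)$ and vanishes outside $B(z,\sqrt r)$. Moreover $|\nabla u(y)|\leq 2/(L|y-z|)$, so $\int|\nabla u|^n\leq CL^{1-n}$.

The function $v=u\circ f$ is continuous, has compact support and lies in $W^{1,1}$. By the chain rule and the distortion inequality,
\begin{equation*}
|\nabla v|^q\leq (K_f^p)^{\frac1{p+1}}\big((|\nabla u|^n\circ f)\,J_f\big)^{\frac p{p+1}}
\end{equation*}
almost everywhere, and the right side vanishes outside $f^{-1}(B(z,\sqrt r))$. H\"older's inequality and the change of variables therefore give
\begin{equation}\label{UPPER}
\Big(\int|\nabla v|^q\Big)^{p+1}\leq\mu\big(B(z,\sqrt r)\big)\Big(\int|\nabla u|^n\Big)^p\leq C\,\mu\big(B(z,\sqrt r)\big)\,L^{-p(n-1)}.
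\end{equation}

On the other hand, $v=1$ on the connected set $f^{-1}(B(z,5r))$. Let $D$ be the diameter of this set and $x$ one of its points. The set meets $\partial B(x,t)$ whenever $0<t<D/2$, so \eqref{SPHERES} yields
\begin{equation*}
D^{n-q}\leq C\int|\nabla v|^q.
\end{equation*}
Since $(n-q)(p+1)=n$, the lemma follows from \eqref{UPPER} and \eqref{GAUGE}.
\end{proof}

\subsection{Proof of Theorem \ref{SPECTRA}}
Fix $R>0$ and $0<\delta<5^{-4}$. For each $z\in A\cap B(0,R)$ choose $\lambda$ satisfying \eqref{STRETCH} with $\rho=\sqrt{|\lambda|}<\delta$. The right side of \eqref{STRETCH} is $c\,h(|\lambda|)^{1/s}$, so Lemma \ref{BALL} with $r=|\lambda|$ gives $c^nh(r)\leq C\mu(B(z,\rho))$. Hence
\begin{equation*}
h(10\rho)\leq h(\sqrt\rho)=4^dh(r)\leq Cc^{-n}\mu(B(z,\rho)).
\end{equation*}
By Vitali's lemma there are disjoint balls $B(z_j,\rho_j)$ of this kind such that the balls $B(z_j,5\rho_j)$ cover $A\cap B(0,R)$. They satisfy
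\begin{equation*}
\sum_j h(10\rho_j)\leq Cc^{-n}\mu(B(0,R+1)).
\end{equation*}
Letting $\delta\to0$, we see that $H^h(A\cap B(0,R))<\infty$. If $a>d$, then $h_a(r)/h(r)\to0$ as $r\to0$. Thus $H^{h_a}(A\cap B(0,R))=0$ for every $R$, and $H^{h_a}(A)=0$. \qed

\section{Area compression}\label{AREA}

Lemma \ref{BALL} involves the mass of $B(z,\sqrt r)$, whereas Vitali's lemma makes only the much smaller balls $B(z,r)$ disjoint. We therefore look for a radius at which the mass of the small ball controls that of the large one. To have such a radius at every point of a null set, we add to $\mu$ point masses that record a cover of the set.

\subsection{Proof of Theorem \ref{COMPRESSION}}
For $a\leq d$ we have $h_a\geq h$ near $0$. It is thus enough to prove that $H^h(f(A))=0$ implies $H^s(A)=0$. By countable subadditivity we may assume that $f(A)\subset B(0,R)$ for some $R$. Put $M=\mu(B(0,R+1))+1$, and let $T\geq M/h(5^{-4})$ be arbitrary.

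Since $H^h(f(A))=0$, we can cover $f(A)$ by balls $B(y_i,t_i)$ with $0<t_i<1$ and $\sum_ih(t_i)\leq1/T$. The measure
\begin{equation*}
\nu=\mu|_{B(0,R+1)}+T\sum_ih(t_i)\,\delta_{y_i}
\end{equation*}
has total mass at most $M$. Call a ball $B(z,r)$ with $0<r<1$ \emph{heavy} if
\begin{equation*}
\nu(B(z,r))\geq T\,h(r).
\end{equation*}
A heavy ball has $h(r)\leq M/T$, and hence $r\leq5^{-4}$.

Let $z\in f(A)$ and pick $i$ with $z\in B(y_i,t_i)$. The ball $B(z,t_i)$ contains $y_i$, so it is heavy. The radii $t_i,t_i^{1/2},t_i^{1/4},\dots$ tend to $1$, so one of them, say $r$, is such that $B(z,r)$ is heavy and $B(z,\sqrt r)$ is not. As $B(z,\sqrt r)\subset B(0,R+1)$, the second property gives
\begin{equation*}
\mu\big(B(z,\sqrt r)\big)\leq\nu\big(B(z,\sqrt r)\big)<2^d\,T\,h(r).
\end{equation*}
We insert this in Lemma \ref{BALL}, raise to the power $s/n$, and then use that $B(z,r)$ is heavy:
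\begin{equation*}
\big(\diam f^{-1}(B(z,5r))\big)^s\leq C\,T^{\frac sn}h(r)\leq C\,T^{\frac sn-1}\nu(B(z,r)).
\end{equation*}

We now have one ball $B(z,r)$ for each $z\in f(A)$. Vitali's lemma selects disjoint balls $B(z_j,r_j)$ among them such that the sets $f^{-1}(B(z_j,5r_j))$ cover $A$. Consequently
\begin{equation*}
\sum_j\big(\diam f^{-1}(B(z_j,5r_j))\big)^s\leq C\,T^{\frac sn-1}\sum_j\nu(B(z_j,r_j))\leq C\,M\,T^{\frac sn-1}.
\end{equation*}
Here $C$ and $M$ do not depend on $T$, and $s<n$. Letting $T\to\infty$ shows that $H^s(A)=0$. \qed

\begin{remark}\label{EXAMPLE}
We recall why Theorem \ref{COMPRESSION} fails for $a>d$. The Cantor construction below is standard, compare \cite{CH}, and it plays no part in the proofs above. Choose $b>1$ with $b^d<2^n<b^a$, and put $\sigma=2^{-n/s}<\frac12$. Start from the unit cube. At step $k$, divide each cube into $2^n$ equal cubes and shrink each of these about its centre by the factor $2\sigma$. The resulting self-similar set $A$ has $H^s(A)>0$ and zero volume. Build a second Cantor set in the same way, using the factor $(2\sigma)^{b^k}$ at step $k$.

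Let $f$ be the identity outside the unit cube. Map each frame removed at step $k$ onto its counterpart by a multiple of $\|x\|_\infty^{b^k-1}x$, in coordinates centred at the frames, and extend $f$ by continuity. This is a homeomorphism, and it is Lipschitz because the target cubes shrink doubly exponentially. The frames of step $k$ have total volume at most $C\sigma^{(n-s)k}$, and $K_f\leq Cb^{k(n-1)}$ on them. Therefore
\begin{equation*}
\int_{[0,1]^n}K_f^p\leq C\sum_k\big(b^d2^{-n}\big)^{\frac{k(n-s)}{s}}<\infty.
\end{equation*}
Finally, $f(A)$ is covered by $2^{nk}$ cubes of side at most $(2\sigma)^{b^k}$. Since $2^{nk}b^{-ak}\to0$, we have $H^{h_a}(f(A))=0$.
\end{remark}

\begin{thebibliography}{10}

\bibitem{AS} K. Astala, \textit{Area distortion of quasiconformal mappings}, Acta Math. 173 (1994), 37--60.

\bibitem{CH} A. Clop and D. A. Herron, \textit{Mappings with finite distortion in $L^p_{\mathrm{loc}}$: modulus of continuity and compression of Hausdorff measure}, Israel J. Math. 200 (2014), 225--250.

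\bibitem{HK} S. Hencl and P. Koskela, \textit{Lectures on mappings of finite distortion}, Lecture Notes in Math. 2096, Springer, Cham, 2014.

\bibitem{H1} L. Hitruhin, \textit{Joint rotational and stretching multifractal spectra of mappings with integrable distortion}, Rev. Mat. Iberoam. 35 (2019).

\bibitem{H2} L. Hitruhin, \textit{Stretching multifractal spectra and area compression of homeomorphisms with integrable distortion in higher dimensions}, arXiv:1806.00086.

\bibitem{KT} P. Koskela and J. Takkinen, \textit{Mappings of finite distortion: formation of cusps III}, Acta Math. Sin. (Engl. Ser.) 26 (2010), 817--824.

\bibitem{KR} V. I. Kruglikov, \textit{Capacity of condensers and spatial mappings quasiconformal in the mean}, Math. USSR-Sb. 58 (1987), 185--205.

\bibitem{MA} P. Mattila, \textit{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{MZ} V. Maz'ya, \textit{Sobolev spaces with applications to elliptic partial differential equations}, 2nd ed., Springer, Heidelberg, 2011.

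\bibitem{TY} J. T. Tyson, \textit{Quasiconformal and Sobolev distortion of dimension}, arXiv:2603.11217.

\end{thebibliography}

\end{document}
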